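\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dt}{{\Delta t}}
\newcommand{\rmin}{r_{\min}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Dynamical accuracy of Metropolized overdamped Langevin dynamics\\ for large systems, long times and singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
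\maketitle

\begin{abstract}
Brownian dynamics simulations are often stabilized by an acceptance/rejection rule, and transport coefficients are then computed along the corrected trajectories. The available estimates on the resulting bias require a smooth potential, and their constants depend on the number of particles and on the mixing time. We remove these three restrictions for schemes which move one particle at a time. For Lipschitz forces, the mean-square increment of every observable is reproduced with a relative error of order~$\dt$, uniformly in time and in the number $N$ of particles, with no convexity or mixing assumption. With the Barker rule, one extrapolation gives order~$\dt^2$. For ionic solutions and Lennard--Jones systems, at any density and temperature, the same estimates hold at time~$t$ up to powers of $\log(Nt/\dt)$ and a negligible additive term.
\end{abstract}

\section{Introduction}

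Brownian dynamics is used to predict how ions or colloids move in a solvent. The quantities of interest, such as the self-diffusion or the conductivity, are read off from long trajectories of many particles whose interactions are singular at short distances. Explicit integrators are unstable for such forces, and a common remedy is to accept or reject each move by a Metropolis rule~\cite{RDF78,Jardat}. The Gibbs measure is then sampled exactly. The rejections alter the dynamics, however, and one has to know how much they bias the transport coefficients.

We consider $N$ particles in a periodic box of side $L$, with positions $q=(q_1,\dots,q_N)$ in $\cM=(\R^d/L\Z^d)^N$. They follow the overdamped Langevin dynamics
\begin{equation}
\label{eq:dynamics}
dq_t=-\nabla V(q_t)\,dt+\sqrt2\,dW_t,
\end{equation}
where the inverse temperature has been absorbed in~$V$. The generator $\cL=-\nabla V\cdot\nabla+\Delta$ is symmetric with respect to the Gibbs measure $\mu(dq)=Z^{-1}\rme^{-V(q)}dq$. We denote by $Q_t\in\R^{dN}$ the unperiodized trajectory, and by $\nabla_i$ the gradient with respect to~$q_i$.

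Earlier work on Metropolized discretizations of Langevin dynamics provides (i)~errors on trajectories and correlation functions over a fixed time interval~\cite{BV10,BV12}; (ii)~convergence to equilibrium, uniformly in the timestep~$\dt$~\cite{BH13}; (iii)~a bias of order $\dt$ on transport coefficients~\cite{FHS15}, which Fathi and Stoltz~\cite{FS17} reduced to $\dt^2$ by means of modified proposals and the Barker rule~\cite{Barker}. See~\cite{Review} for a recent review on the computation of transport coefficients. The estimates in~(iii) do not apply to the simulations which motivated them, for three reasons. First, all particles are moved at once, so that the constants depend on~$N$; even for independent particles, almost all moves of the standard scheme are rejected unless $\dt\lesssim N^{-1/3}$~\cite{RR98}. Second, the local error is multiplied by a bound on the inverse of the generator. This is a relaxation time, which diverges with the size of the box and is not under mathematical control for a dense liquid. Third, $V$ must be smooth.

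Other approaches do not fill this gap. Exact simulation removes the bias, but is analyzed for bounded or globally Lipschitz coefficients~\cite{BJL26,CCRZ26}. The semiclassical analysis of Metropolis chains~\cite{LM10} is carried out in fixed dimension, and the dimension-free convergence rates of~\cite{TMM20} rest on a convexity assumption. For infinite systems of hopping particles, a diffusion limit is known on fixed time intervals~\cite{KKL08}.

\medskip

We show here that the three restrictions can be lifted together when particles are moved one at a time, as in the ``dynamic Monte Carlo'' simulations of the physics literature~\cite{Kikuchi,BK07,SM10}. In Section~\ref{sec:smooth} we obtain relative error estimates of order $\dt$ (Theorem~\ref{thm:first}) and $\dt^2$ (Theorem~\ref{thm:second}), with constants which depend on~$d$ only. In Section~\ref{sec:singular} we treat Lennard--Jones and Coulomb interactions (Theorem~\ref{thm:singular}). It follows that a timestep which is polylogarithmically small in the size and duration of the simulation is enough to compute the self-diffusion and the conductivity of an ionic solution, whatever its phase. To our knowledge, no estimate of this kind was available. All proofs are given in Section~\ref{sec:proofs}.

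The method is to compare Dirichlet forms instead of accumulating local errors. The comparison is made for one particle in the field of the others, and Bochner's identity allows us to sum the errors over the particles without loss. Several ingredients come from earlier work. Andrieu and Power~\cite{AP26} use a smoothing kernel and its Fisher information to transfer Poincar\'e inequalities from~\eqref{eq:dynamics} to Markov chains. We use the same device, with the kernel of Livingstone and Zanella~\cite{LZ22}, which here gives the constant $1+\mathrm{O}(\dt)$. Discarding mixed derivatives in Bochner's identity is an idea of Helffer~\cite{Helffer}. The Fourier representation in Section~\ref{sec:proof_first} is classical in the theory of operator Lipschitz functions~\cite{AlPe}.

Until Section~\ref{sec:singular}, the only hypothesis is the following one.

\begin{assumption}
\label{ass:smooth}
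The potential $V$ is smooth on $\cM$, and $-K\leq\nabla^2V\leq K$ in the sense of symmetric matrices, for some $K>0$.
\end{assumption}

For lattice or mean-field models with smooth interactions, $K$ does not depend on~$N$. The assumption says nothing about energy barriers, and allows for phase transitions.

\section{Removing the dependence on the system size and on the mixing time}
\label{sec:smooth}

We describe the schemes in Section~\ref{sec:schemes}, state the error estimates in Section~\ref{sec:first}, and improve their order in Section~\ref{sec:second}.

\subsection{Description of the schemes}
\label{sec:schemes}

An elementary move consists in choosing a particle $i$ uniformly at random and proposing to displace it by
\[
z=-\dt\,b_i(q)+\sqrt{2\dt}\,G,
\]
where $G$ is a standard Gaussian vector in $\R^d$. The proposed configuration is denoted by $q'=q+z^{(i)}$. We consider the two drifts
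\begin{equation}
\label{eq:drifts}
b_i=0\qquad\text{and}\qquad b_i=\frac{\nabla_iV}{\max\big(1,\sqrt{\dt}\,|\nabla_iV|\big)}.
\end{equation}
The second one is the Euler--Maruyama proposal with a truncation of very large forces, in the spirit of~\cite{RT96}. The untruncated drift $b_i=\nabla_iV$ will also be allowed in Section~\ref{sec:singular}. Setting
\[
\alpha=V(q')-V(q)+\frac{|z-\dt\,b_i(q')|^2-|z+\dt\,b_i(q)|^2}{4\dt},
\]
the move is accepted with probability $\min(1,\rme^{-\alpha})$ (Metropolis rule) or $1/(1+\rme^{\alpha})$ (Barker rule). As in~\cite{FS17}, we set $a=1$ for the Metropolis rule and $a=1/2$ for the Barker rule. The order of the scheme will be
\[
\gamma=\frac12\quad\text{for $b_i=0$ with the Metropolis rule},\qquad\gamma=1\quad\text{in all other cases}.
\]

Moves are attempted at the jump times of a Poisson process of rate $N/(a\dt)$. This clock only assigns a physical time to the iterations of the Markov chain. If $k_i(q,z)$ denotes the density of $z$ multiplied by the acceptance probability, the resulting process $q^\dt_t$ has the generator
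\[
\cL_\dt f(q)=\frac1{a\dt}\sum_{i=1}^N\int_{\R^d}\Big(f\big(q+z^{(i)}\big)-f(q)\Big)k_i(q,z)\,dz,
\]
which is bounded and self-adjoint on $L^2(\mu)$. We denote by $Q_t^\dt$ the unperiodized trajectory.

\subsection{Error estimates on mean-square increments}
\label{sec:first}

By an \emph{observable} we mean either a function $f\in L^2(\mu)$, seen as a periodic function on $\R^{dN}$, or a linear function $f(Q)=e\cdot Q$ with $e\in\R^{dN}$. For initial conditions distributed according to~$\mu$, we set
\[
\Gamma_t(f)=\EE\big|f(Q_t)-f(Q_0)\big|^2,\qquad\Gamma^\dt_t(f)=\EE\big|f(Q^\dt_t)-f(Q^\dt_0)\big|^2.
\]
These quantities encode time correlations when $f$ is periodic, transition probabilities when $f$ is an indicator function, and mean-square displacements when $f$ is linear.

\begin{theorem}[Uniform relative error]
\label{thm:first}
Under Assumption~\ref{ass:smooth}, consider either drift in~\eqref{eq:drifts} and either rule. There is a constant $C$, depending only on~$d$, such that for all $0<\dt\leq1/(16K)$, all $t\geq\dt$ and all observables~$f$,
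\[
\big|\Gamma_t^\dt(f)-\Gamma_t(f)\big|\leq C\left(K\dt+\frac\dt t\right)^{\gamma}\Gamma_t(f).
\]
\end{theorem}

Since the error is relative, the estimate remains informative when diffusion is very slow or transitions are very rare. To state its consequences on transport coefficients, define the diffusion tensor by $e\cdot\mathscr De=\lim_{t\to\infty}\Gamma_t(e\cdot Q)/t$. For $f\in L^2(\mu)$ with average~$0$, define the Green--Kubo integral $\mathcal I(f)=\int_0^\infty\EE[f(q_t)f(q_0)]\,dt$. Let $\mathscr D_\dt$ and $\mathcal I_\dt(f)$ be the same quantities for the scheme.

\begin{corollary}[Correlations, Einstein and Green--Kubo formulas]
\label{cor:transport}
In the setting of Theorem~\ref{thm:first},
\begin{gather*}
\big\|\rme^{t\cL_\dt}-\rme^{t\cL}\big\|_{\mathcal B(L^2(\mu))}\leq C\left(K\dt+\frac\dt t\right)^\gamma,\\
-C(K\dt)^\gamma\,\mathscr D\leq\mathscr D_\dt-\mathscr D\leq C(K\dt)^\gamma\,\mathscr D,\\
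|\mathcal I_\dt(f)-\mathcal I(f)|\leq C(K\dt)^\gamma\left(\mathcal I(f)+K^{-1}\|f\|^2_{L^2(\mu)}\right).
\end{gather*}
\end{corollary}

Both results are proved in Section~\ref{sec:proof_first}. They follow from a two-sided comparison of the generators, proved in Section~\ref{sec:proof_comparison}, which takes the place of the resolvent bounds of~\cite{FHS15,FS17}.

\begin{lemma}
\label{lem:comparison}
In the setting of Theorem~\ref{thm:first}, let $\dt\leq\tau\leq1/K$ and $\Theta=1+C(\dt/\tau)^\gamma(1-\tau\cL)$, with $C$ large enough depending only on~$d$. Then, as quadratic forms on $C^\infty(\cM)\subset L^2(\mu)$,
\[
-\cL\,\Theta^{-1}\leq-\cL_\dt\leq-\cL\,\Theta.
\]
\end{lemma}

\begin{remark}[Sharpness of the orders for $b_i=0$]
Let $V$ be nonconstant and invariant under global translations, and let $f=e_0\cdot\sum_iQ_i$ with $|e_0|=1$. Then $\Gamma_t(f)=2Nt$. Denoting by $\rho$ and $\rho'$ the values of the density of $\mu$ at $q$ and at $q+\sqrt{2\dt}\,G^{(i)}$, the inequality $1-\rme^{-x}\leq x$ gives
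\[
\Gamma_t^\dt(f)\leq2t\sum_i\EE\left[(e_0\cdot G)^2\left(1-\frac12\int_\cM D\,dq\right)\right],
\]
with $D=|\rho-\rho'|$ for the Metropolis rule and $D=(\rho-\rho')^2/(\rho+\rho')$ for the Barker rule. The bias is therefore of exact order $\dt^{1/2}$ and $\dt$ respectively.
\end{remark}

\subsection{Second order accuracy with the Barker rule}
\label{sec:second}

The second order estimates of~\cite{FS17} come from the fact that the leading correction to the generator is proportional to~$\cL^2$. When their proposals are applied to one particle at a time, this correction becomes $\sum_i\cL_i^2$, where $\cL_i$ is the part of $\cL$ acting on~$q_i$, and the argument is lost. The smoothness of the Barker rule nevertheless allows us to recover second order by extrapolation, without evaluating any force.

\begin{theorem}[Uniform second order estimate]
\label{thm:second}
Suppose, in addition to Assumption~\ref{ass:smooth}, that
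\begin{equation}
\label{eq:higher}
|\nabla_i^3V|\leq K^{3/2},\qquad|\nabla_i^4V|\leq K^2,\qquad1\leq i\leq N.
\end{equation}
Consider $b_i=0$ and the Barker rule. There is a constant $C$, depending only on~$d$, such that for all $0<\dt\leq1/(16K)$, all $t\geq\dt$ and all observables $f$ with $\nabla f\in L^2(\mu)$,
\[
\big|2\Gamma_t^{\dt/2}(f)-\Gamma_t^\dt(f)-\Gamma_t(f)\big|\leq C\left(K\dt+\frac\dt t\right)^2\Gamma_t(f)+C\,\frac{\dt^2}t\,\|\nabla f\|^2_{L^2(\mu)}.
\]
In particular, $2\mathscr D_{\dt/2}-\mathscr D_\dt-\mathscr D$ lies between $-C(K\dt)^2\mathscr D$ and $C(K\dt)^2\mathscr D$.
\end{theorem}

The proof is given in Section~\ref{sec:proof_second}.

\section{Computing transport coefficients with singular interactions}
\label{sec:singular}

\subsection{Description of the model}

Let $d=3$. For a point $x$ of the torus $\R^3/L\Z^3$, we write $|x|$ for its distance to the origin. The periodic Coulomb potential $\cG$ is the solution of $-\Delta\cG=4\pi(\delta_0-L^{-3})$ with average~$0$. We consider
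\[
V(q)=\sum_{i<j}\Big(v_{ij}(q_i-q_j)+\zeta_i\zeta_j\,\cG(q_i-q_j)\Big).
\]

\begin{assumption}
\label{ass:singular}
There are $C_0\geq1$ and $s>s'>3$ such that:
\begin{itemize}
\item $N\geq2$, $L\geq1$ and $C_0^{-1}\leq N/L^3\leq C_0$;
\item $\sum_i\zeta_i=0$, and each nonzero charge satisfies $C_0^{-1}\leq|\zeta_i|\leq C_0$;
\item the functions $v_{ij}=v_{ji}$ are even, smooth away from the origin, and satisfy, for $0\leq l\leq4$,
\[
v_{ij}(x)\geq C_0^{-1}|x|^{-s}-C_0|x|^{-s'},\qquad|\nabla^lv_{ij}(x)|\leq C_0|x|^{-l}\big(|x|^{-s}+|x|^{-s'}\big).
\]
\end{itemize}
\end{assumption}

This covers periodized Lennard--Jones mixtures ($s=12$, $s'=6$), with or without charges, and electrolytes with a repulsive core $|x|^{-s}$. The Coulomb interaction is neither screened nor cut off. Since $C_0$ is arbitrary, so are the density and the temperature.

\subsection{Error estimates}

We set $\|f\|_*=\|f\|_{L^4(\mu)}$ when $f$ is periodic, and $\|f\|_*=|e|$ when $f(Q)=e\cdot Q$.

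\begin{theorem}[Ionic solutions and Lennard--Jones systems]
\label{thm:singular}
Under Assumption~\ref{ass:singular}, there are constants $c,C>0$, depending only on $C_0,s,s'$, with the following property. Let $t\geq\dt>0$ and $n\geq\max(3,Nt/\dt)$ be such that $\dt\,(\log n)^3\leq c$, and set
\[
\varepsilon=\dt\,(\log n)^{1+3/s}+\frac\dt t.
\]
Then, for either drift in~\eqref{eq:drifts} or for $b_i=\nabla_iV$, for either rule, and for all observables~$f$,
\[
\big|\Gamma_t^\dt(f)-\Gamma_t(f)\big|\leq C\varepsilon^\gamma\,\Gamma_t(f)+\frac{\|f\|_*^2}n.
\]
For $b_i=0$ with the Barker rule, and $f$ of class $C^1$ away from collisions,
\[
\big|2\Gamma_t^{\dt/2}(f)-\Gamma_t^\dt(f)-\Gamma_t(f)\big|\leq C\varepsilon^2\,\Gamma_t(f)+C\,\frac{\dt^2}t\,\|\nabla f\|^2_{L^2(\mu)}+\frac{\|f\|_*^2}n.
\]
\end{theorem}

In a simulation, the self-diffusion and the conductivity are estimated by Einstein's formula at a large but finite lag~$t$. Up to physical units, they are given by
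\[
\frac1{6Nt}\,\EE|Q_t-Q_0|^2\qquad\text{and}\qquad\frac1{6L^3t}\,\EE\Big|\sum_i\zeta_i(Q_{i,t}-Q_{i,0})\Big|^2.
\]
Let $\cD(t)$ be either of these quantities, and $\cD_\dt(t)$ its numerical counterpart. Applied to linear observables, Theorem~\ref{thm:singular} gives, for $t\geq1$,
\[
|\cD_\dt(t)-\cD(t)|\leq C\varepsilon^\gamma\cD(t)+\frac Cn,\qquad
|2\cD_{\dt/2}(t)-\cD_\dt(t)-\cD(t)|\leq C\varepsilon^2\cD(t)+C\frac{\dt^2}{t^2}+\frac Cn,
\]
the second bound being for $b_i=0$ with the Barker rule. Here $n$ may be any fixed power of the number $Nt/\dt$ of moves. The estimates thus hold for sizes and times which are exponentially large in~$\dt^{-1/3}$.

The proof, given in Section~\ref{sec:proof_singular}, relies on two lemmas, in which $\rmin(q)=\min_{i\neq j}|q_i-q_j|$ and the constants depend only on $C_0,s,s'$. The first one says that close encounters are rare. Its proof combines Widom's insertion argument~\cite{Widom}, Onsager's smearing of charges~\cite{Onsager} and the maximum principle; see~\cite{Thoma} for related estimates on one-component Coulomb gases.

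\begin{lemma}
\label{lem:separation}
There is $c_1\in(0,1/8]$ such that $\mu\big(\rmin<2c_1\ell^{-1/s}\big)\leq N\rme^{-\ell}$ for all $\ell\geq1$.
\end{lemma}

\begin{lemma}
\label{lem:regularization}
For $0<r_0\leq1/8$, there is a smooth potential $\widetilde V$, equal to $V$ on $\{\rmin\geq r_0\}$, which satisfies Assumption~\ref{ass:smooth} and~\eqref{eq:higher} for any $K\geq C\big(r_0^{-s-2}+r_0^{-3}\log(L/r_0)\big)$.
\end{lemma}

We know nothing about the mixing time of the dynamics associated with $\widetilde V$, and its Gibbs measure need not be close to~$\mu$. The reduction to $\widetilde V$ works because Theorems~\ref{thm:first} and~\ref{thm:second} need neither piece of information.

\begin{remark}[What is not covered]
For singular interactions, we do not take the limits $N\to\infty$ or $t\to\infty$ at fixed~$\dt$. All our results concern stationary dynamics with additive noise and a random choice of the particle. Hard cores, hydrodynamic interactions and deterministic sweeps are not treated.
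\end{remark}

\section{Proofs}
\label{sec:proofs}

We write $h=\dt$, $\Lambda=-\cL$ and $\Lambda_h=-\cL_\dt$. The scalar product and the norm of $L^2(\mu)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and tensors carry the Euclidean norm. The constants $C$ may change from line to line. They depend only on $d$ in Sections~\ref{sec:proof_comparison}--\ref{sec:proof_second}, and only on $C_0,s,s'$ afterwards.

When a particle $i$ is fixed, we write $q+z$ for $q+z^{(i)}$, denote by $g(z)$ the density of $\sqrt{2h}\,G$, and set
\[
\xi=\frac z{\sqrt{2h}},\qquad F=\nabla_iV,\qquad w=K+|F|^2,\qquad\theta=\min(1,hw)^\gamma.
\]
By reversibility, $\langle f,\Lambda_hf\rangle=\sum_i\cE_i(f)$ with
\[
\cE_i(f)=\frac1{2ah}\iint\big(f(q+z)-f(q)\big)^2k_i(q,z)\,dz\,\mu(dq).
\]

We use three consequences of Assumption~\ref{ass:smooth}. Since $F$ is $K$-Lipschitz and $Kh\leq1/16$,
\begin{equation}
\label{eq:slow}
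w(q+rz)\leq(2+|\xi|^2)\,w(q),\qquad|r|\leq1.
\end{equation}
For a smooth tensor field $j$, an integration by parts gives $\int|F|^2|j|^2d\mu=\int(|j|^2\Delta_iV+F\cdot\nabla_i|j|^2)\,d\mu$. By Young's inequality,
\begin{equation}
\label{eq:Hardy}
\int w|j|^2\,d\mu\leq(2d+1)K\|j\|^2+4\|\nabla_ij\|^2.
\end{equation}
Finally, Bochner's identity $\|\Lambda u\|^2=\|\nabla^2u\|^2+\langle\nabla u,\nabla^2V\,\nabla u\rangle$ implies
\begin{equation}
\label{eq:Bochner}
\|\nabla^2u\|^2\leq\|\Lambda u\|^2+K\|\nabla u\|^2.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:comparison}}
\label{sec:proof_comparison}

\paragraph{A reference kernel.}
Fix $i$, and let
\[
\overline k(q,z)=\frac{2g(z)}{1+\rme^{z\cdot F(q)}}.
\]
Since $\overline k(q,z)+\overline k(q,-z)=2g(z)$, this is a probability density in~$z$, and even functions of $z$ have the same integral against $\overline k$ and against~$g$. We claim that
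\begin{equation}
\label{eq:kernel}
\max\left(\frac{k_i}{a\overline k},\frac{a\overline k}{k_i}\right)(q,z)\leq1+C\theta(q)\,\rme^{|\xi|^2/8}.
\end{equation}
Write $b=b_i(q)$, $b'=b_i(q+z)$, $F=F(q)$ and
\[
X=\frac{z\cdot b}2+\frac{h|b|^2}4,\qquad Y=V(q+z)-V(q)-\frac{z\cdot b'}2+\frac{h|b'|^2}4.
\]
The proposal density is $g\,\rme^{-X}$, and $\alpha=Y-X$. Hence $k_i=ag\,\rme^{-\Psi(X,Y)}$, where $\Psi$ is $\Psi_{\rm M}=\max(X,Y)$ for the Metropolis rule and $\Psi_{\rm B}=\log\frac{\rme^X+\rme^Y}2$ for the Barker rule. Also, $\overline k=g\,\rme^{-\Psi_{\rm B}(0,z\cdot F)}$. The left-hand side of~\eqref{eq:kernel} is therefore $\rme^D$, with
\[
D=\big|\Psi(X,Y)-\Psi_{\rm B}(0,z\cdot F)\big|.
\]
Both functions $\Psi$ are $1$-Lipschitz for the maximum norm, and
\[
0\leq\Psi_{\rm M}-\Psi_{\rm B}\leq\min\left(\log2,\frac{|X-Y|}2\right),\qquad0\leq\Psi_{\rm B}-\frac{X+Y}2\leq\frac{(X-Y)^2}8.
\]
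Moreover $|V(q+z)-V(q)-z\cdot F|\leq Kh|\xi|^2$ and $|b|,|b'|\leq h^{-1/2}$. In all cases, we thus have
\begin{equation}
\label{eq:D_crude}
D\leq1+|\xi|+Kh|\xi|^2.
\end{equation}
Suppose now that $hw\leq1$. If $b_i=0$, then $D\leq Kh|\xi|^2$ for the Barker rule, and $D\leq Kh|\xi|^2+|z\cdot F|/2$ for the Metropolis rule. For the truncated drift, $b=F$ and $|b'-F|\leq K|z|$, because the truncation is the projection onto a ball. The three numbers $X$, $Y$ and $\Psi_{\rm B}(0,z\cdot F)$ then differ from $z\cdot F/2$ by at most $Chw(1+|\xi|^2)$. Hence $D\leq C\theta(1+|\xi|^2)$ when $hw\leq1$, and by~\eqref{eq:D_crude} also when $hw>1$. The claim follows from $\rme^D\leq1+D\rme^D$, using~\eqref{eq:D_crude} in the exponent.

\paragraph{Upper bound for one particle.}
We use $(f(q+z)-f(q))^2\leq\int_0^1(z\cdot\nabla_if(q+rz))^2dr$ and take $x=q+rz$ as the variable:
\[
\cE_i(f)\leq\iint\big(\xi\cdot\nabla_if(x)\big)^2\int_0^1\frac{k_i(x-rz,z)}a\,\rme^{V(x)-V(x-rz)}\,dr\,dz\,\mu(dx).
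\]
Let $y=z\cdot F(x)$. Then $|z\cdot F(x-rz)-y|\leq2Kh|\xi|^2$ and $|V(x)-V(x-rz)-ry|\leq Kh|\xi|^2$. By~\eqref{eq:kernel}, \eqref{eq:slow} and $Kh\leq\min(\theta,1/16)$, the integrand in $r$ is at most
\[
g(z)\,\frac{2\rme^{ry}}{1+\rme^y}\,\rme^{3Kh|\xi|^2}\Big(1+C\theta(x)(2+|\xi|^2)\rme^{|\xi|^2/8}\Big)\leq g(z)\,\frac{2\rme^{ry}}{1+\rme^y}\Big(1+C\theta(x)\rme^{|\xi|^2/3}\Big).
\]
Since $\int_0^1\frac{2\rme^{ry}}{1+\rme^y}dr=\frac{\tanh(y/2)}{y/2}\leq1$, we obtain
\begin{equation}
\label{eq:upper}
\cE_i(f)\leq\int(1+C\theta)|\nabla_if|^2\,d\mu.
\end{equation}

\paragraph{Lower bound for one particle.}
Let $Sf(q)=\int f(q+z)\overline k(q,z)\,dz$. Then $\nabla_iSf=\int f(q+z)\,\sigma\,\overline k\,dz$, where
\[
\sigma=(\nabla_i-\nabla_z)\log\overline k=\frac z{2h}+p\,\big(F-\nabla_i^2V\,z\big),\qquad p=\frac{\rme^{z\cdot F}}{1+\rme^{z\cdot F}}.
\]
Taking $f=1$ shows that $\int\sigma\overline k\,dz=0$. Let $j:\cM\to\R^d$ be smooth and $\nabla_i^*j=F\cdot j-\nabla_i\cdot j$. Then
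\[
\langle j,\nabla_if\rangle=\langle j,\nabla_iSf\rangle+\langle\nabla_i^*j,f-Sf\rangle=\iint\big(f(q+z)-f(q)\big)\big(j\cdot\sigma-\nabla_i^*j\big)\overline k\,dz\,d\mu.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:CS}
\langle j,\nabla_if\rangle^2\leq\cE_i(f)\iint2h\,\big(j\cdot\sigma-\nabla_i^*j\big)^2\,\frac{a\overline k}{k_i}\,\overline k\,dz\,d\mu.
\end{equation}
The function $p\overline k$ is even in~$z$, so that $\int(j\cdot\xi)\,p\overline k\,dz=0$, while $\int(j\cdot\xi)^2\overline k\,dz=|j|^2$. Since $\sqrt{2h}\,\sigma=\xi+\sqrt{2h}\,pF-2hp\,\nabla_i^2V\xi$, it follows that
\[
2h\int(j\cdot\sigma)^2\,\overline k\,dz\leq\Big(\sqrt{1+2h|F|^2}+2Kh\Big)^2|j|^2\leq(1+Chw)|j|^2.
\]
We insert~\eqref{eq:kernel} in~\eqref{eq:CS}. In the contribution of the constant~$1$, the cross term vanishes because $\sigma$ is centered. Since $\overline k\leq2g$, the remainder contributes at most $C\theta\big[(1+hw)|j|^2+h(\nabla_i^*j)^2\big]$ to the integral in~$z$. Using $\theta\leq1$ and $(\nabla_i^*j)^2\leq C(w|j|^2+|\nabla_ij|^2)$, we find
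\begin{equation}
\label{eq:lower}
\langle j,\nabla_if\rangle^2\leq\cE_i(f)\int\Big((1+C\theta+Chw)|j|^2+Ch|\nabla_ij|^2\Big)d\mu.
\end{equation}

\paragraph{Summation over the particles.}
Let $h\leq\tau\leq1/K$ and $\epsilon=(h/\tau)^\gamma\leq1$. Then $h\leq\epsilon\tau$ and $\theta\leq\epsilon(\tau w)^\gamma\leq\epsilon(1+\tau w)$. In view of~\eqref{eq:Hardy}, the bounds~\eqref{eq:upper} and~\eqref{eq:lower} become
\begin{equation}
\label{eq:one_particle}
\cE_i(f)\leq\mathcal N_i(\nabla_if),\qquad\langle j,\nabla_if\rangle^2\leq\cE_i(f)\,\mathcal N_i(j),\qquad\mathcal N_i(j)=(1+C\epsilon)\|j\|^2+C\epsilon\tau\|\nabla_ij\|^2.
\end{equation}
Now $\sum_i\|\nabla_i^2u\|^2\leq\|\nabla^2u\|^2$, so that~\eqref{eq:Bochner} gives
\[
\sum_i\mathcal N_i(\nabla_iu)\leq\langle u,\Lambda\Theta u\rangle,
\]
with a constant in $\Theta$ which does not depend on~$N$. The first inequality in~\eqref{eq:one_particle} then yields $\Lambda_h\leq\Lambda\Theta$. The second one, with $j=\nabla_iu$ and a Cauchy--Schwarz inequality in~$i$, yields
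\[
\langle\Lambda u,f\rangle^2\leq\langle f,\Lambda_hf\rangle\,\langle u,\Lambda\Theta u\rangle.
\]
The choice $u=\Theta^{-1}f$, which is smooth by elliptic regularity, gives $\Lambda\Theta^{-1}\leq\Lambda_h$. \qed

\subsection{Proof of Theorem~\ref{thm:first} and Corollary~\ref{cor:transport}}
\label{sec:proof_first}

\paragraph{Comparison of resolvents.}
Take $\tau=\min(t,1/K)$, so that $\epsilon=(h/\tau)^\gamma\leq(Kh+h/t)^\gamma$. Let $\phi(x)=x/(1+x)$, $B=\phi(t\Lambda)$ and $B_h=\phi(t\Lambda_h)$. When $A$ is one of the three operators of Lemma~\ref{lem:comparison},
\[
\langle f,\phi(tA)f\rangle=\inf_{u\in C^\infty(\cM)}\Big(\|f-u\|^2+t\langle u,Au\rangle\Big).
\]
Hence $\phi(t\Lambda\Theta^{-1})\leq B_h\leq\phi(t\Lambda\Theta)$. For $x>0$ and $1\leq\vartheta\leq1+C\epsilon(1+x)$,
\[
\frac{\phi(x\vartheta)}{\phi(x)}=1+\frac{\vartheta-1}{1+x\vartheta}\leq1+C\epsilon,\qquad\frac{\phi(x)}{\phi(x/\vartheta)}=1+\frac{\vartheta-1}{1+x}\leq1+C\epsilon.
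\]
Since $\tau\leq t$, the spectral theorem for $\Lambda$ shows that
\begin{equation}
\label{eq:resolvents}
(1+C\epsilon)^{-1}B\leq B_h\leq(1+C\epsilon)B.
\end{equation}

\paragraph{From resolvents to semigroups.}
Set $E_h=B_h-B$ and $B(r)=B+rE_h$ for $r\in[0,1]$. Then $0\leq B(r)\leq1$. By~\eqref{eq:resolvents}, $B(r)\leq CB$ and $\pm E_h\leq C\epsilon B(r)$. By polarization, for complex-valued $f_1,f_2$,
\begin{equation}
\label{eq:polarization}
|\langle f_1,E_hf_2\rangle|\leq C\epsilon\,\big\|B(r)^{1/2}f_1\big\|\,\big\|B(r)^{1/2}f_2\big\|,\qquad\|E_hf_2\|\leq C\epsilon\,\big\|B(r)^{1/2}f_2\big\|.
\end{equation}
The function $\psi(x)=1-\exp(-x/(1-x))$ on $[0,1)$ has a smooth, compactly supported extension to~$\R$. We write it as $\int\widehat\psi(\omega)\rme^{\rmi\omega x}d\omega$, with $\widehat\psi$ rapidly decreasing. For $f\in L^2(\mu)$, the function $J(r)=2\langle f,\psi(B(r))f\rangle$ satisfies $J(0)=\Gamma_t(f)$ and $J(1)=\Gamma_t^h(f)$. By Duhamel's formula,
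\begin{equation}
\label{eq:Duhamel}
J'(r)=2\int_\R\rmi\omega\,\widehat\psi(\omega)\int_0^1\Big\langle f,\rme^{\rmi\nu\omega B(r)}E_h\,\rme^{\rmi(1-\nu)\omega B(r)}f\Big\rangle\,d\nu\,d\omega.
\end{equation}
The second derivative is a similar integral, with a factor $\omega^2$ and two operators $E_h$ separated by a unitary operator. The unitary operators commute with~$B(r)$. Using the first bound of~\eqref{eq:polarization} for $J'$, the second one twice for $J''$, and $\phi(x)\leq1-\rme^{-x}$, we obtain
\begin{equation}
\label{eq:derivatives}
|J'(r)|\leq C\epsilon\langle f,Bf\rangle\leq C\epsilon\,\Gamma_t(f),\qquad|J''(r)|\leq C\epsilon^2\,\Gamma_t(f).
\end{equation}
The first inequality proves Theorem~\ref{thm:first} for periodic observables.

\paragraph{Linear observables.}
For an integer $M\geq1$, the potential and both processes lift to the covering torus of side $ML$. Neither $K$ nor the law of the unperiodized increments changes. For $e\in\Z^{dN}$ and $\omega=2\pi/(ML)$, we apply the result on this torus to the real and imaginary parts of $f_\omega(Q)=\omega^{-1}\rme^{\rmi\omega e\cdot Q}$. This function satisfies $|\nabla f_\omega|=|e|$ and
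\begin{equation}
\label{eq:plane_wave}
0\leq|e\cdot(Q'-Q)|^2-|f_\omega(Q')-f_\omega(Q)|^2\leq\omega^2|e\cdot(Q'-Q)|^4.
\end{equation}
Letting $M\to\infty$ gives the result for $e\cdot Q$. It extends to all $e\in\R^{dN}$ by homogeneity and continuity.

\paragraph{Proof of the corollary.}
The first estimate holds because the semigroups are self-adjoint and $\Gamma_t(f)\leq2\|f\|^2$. By the spectral theorem and~\eqref{eq:plane_wave}, $\Gamma_t(f)/t$ and $\Gamma^h_t(f)/t$ are nonincreasing in~$t$. The diffusion tensors therefore exist, and the second estimate follows by letting $t\to\infty$. Finally, $\mathcal I_\dt(f)=\sup_u\big(2\langle f,u\rangle-\langle u,\Lambda_hu\rangle\big)$. By Lemma~\ref{lem:comparison} with $\tau=1/K$, this lies between $\langle f,\Lambda^{-1}\Theta^{-1}f\rangle$ and $\langle f,\Lambda^{-1}\Theta f\rangle$. Since $\Theta^{-1}\geq2-\Theta$, the error is at most $\langle f,\Lambda^{-1}(\Theta-1)f\rangle$, which is the third estimate. \qed

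\subsection{Proof of Theorem~\ref{thm:second}}
\label{sec:proof_second}

\paragraph{A regularity estimate.}
For smooth $u$, let
\[
[u]_i^2=\sum_{l=1}^3\int w^{3-l}|\nabla_i^lu|^2\,d\mu,\qquad[u]^2=\big\langle u,\Lambda(K+\Lambda)^2u\big\rangle.
\]
We apply~\eqref{eq:Hardy} to $\nabla_iu$, $\nabla_i^2u$ and $w^{1/2}\nabla_iu$, noting that $|\nabla_iw^{1/2}|\leq K$. This gives $[u]_i^2\leq C\sum_{l=1}^3K^{3-l}\|\nabla_i^lu\|^2$. Next, \eqref{eq:Bochner} applied to each component of $\nabla u$, together with $\Lambda\nabla u=\nabla\Lambda u-\nabla^2V\,\nabla u$, gives
\[
\|\nabla^3u\|^2\leq2\|\nabla\Lambda u\|^2+2K^2\|\nabla u\|^2+K\|\nabla^2u\|^2.
\]
Therefore
\begin{equation}
\label{eq:regularity}
\sum_i[u]_i^2\leq C[u]^2.
\end{equation}

\paragraph{Consistency.}
Let $D_h=\Lambda_h-\Lambda$. We claim that, for smooth $u$ and $f$,
\begin{equation}
\label{eq:consistency}
\big|\langle u,(2D_{h/2}-D_h)u\rangle\big|\leq Ch^2[u]^2,\qquad\langle D_hu,f\rangle^2\leq Ch^2[u]^2\,\langle f,\Lambda_hf\rangle.
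\end{equation}
Normalize $V$ so that $Z=1$. Fix $i$, and set $m(q,q')=2/(\rme^{V(q)}+\rme^{V(q')})$ and $\partial=G\cdot\nabla_i$. For $|\delta|\leq\sqrt{2h}$, let
\[
I_\delta(u,f)=\EE\int_{[0,1]^2}\int_\cM\partial u(q+r\delta G)\,\partial f(q+r'\delta G)\,m(q,q+\delta G)\,dq\,dr\,dr'.
\]
Then $I_0(u,f)=\langle\nabla_iu,\nabla_if\rangle$, while $I_{\sqrt{2h}}$ and $I_{\sqrt h}$ are the bilinear forms of $\cE_i$ for the timesteps $h$ and $h/2$. Changing $G$ into $-G$ shows that $I_\delta$ is even in~$\delta$.

On the segment $[q,q+\delta G]$, the potential exceeds the larger of its two endpoint values by at most $K\delta^2|G|^2/8\leq|G|^2/64$. The derivatives of positive order of $\log(\rme^X+\rme^Y)$ are bounded, and $|\nabla_i^lV|\leq Cw^{l/2}$ for $1\leq l\leq4$. Together with~\eqref{eq:slow}, this shows that any derivative $m^{(l)}$ of order $0\leq l\leq4$ of $m$ in $(q_i,q_i')$ satisfies, for all $x,x'$ on the segment,
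\begin{equation}
\label{eq:m}
\big|m^{(l)}(q,q+\delta G)\big|\leq C\rme^{|G|^2/8}\min\big(w(x),w(x')\big)^{l/2}\,\rme^{-(V(x)+V(x'))/2}.
\end{equation}

The fourth derivative of $I_\delta(u,u)$ in $\delta$ is a sum of integrals of terms $\partial^lu\,\partial^{l'}u\,m^{(6-l-l')}$, with $l,l'\geq1$ and coefficients which are polynomial in $G,r,r'$. If $l>3$, we integrate by parts $l-3$ times in $q_i$ in the direction~$G$, and likewise if $l'>3$. All terms then have $1\leq l,l'\leq3$. By~\eqref{eq:m}, the Cauchy--Schwarz inequality and the translation invariance of~$dq$, they are bounded by $C[u]_i^2$. Since $I_\delta$ is even, Taylor's formula gives
\[
\big|(2I_{\sqrt h}-I_{\sqrt{2h}}-I_0)(u,u)\big|\leq Ch^2[u]_i^2.
\]
Summing over $i$ and using~\eqref{eq:regularity} proves the first claim.

For the second one, we write $I_\delta(u,f)=\langle T_\delta,\nabla_if\rangle$ with
\[
T_\delta(x)=\rme^{V(x)}\,\EE\int_{[0,1]^2}G\,\partial u(x')\,m\big(x-r'\delta G,x+(1-r')\delta G\big)\,dr\,dr',\qquad x'=x+(r-r')\delta G.
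\]
The field $T_\delta$ is even in $\delta$, and $T_0=\nabla_iu$. By~\eqref{eq:m} and~\eqref{eq:slow}, the integrands defining $\partial_\delta^2T_\delta$ and $\nabla_i\partial_\delta T_\delta$ are bounded by
\[
C\rme^{|G|^2/4}\,\rme^{(V(x)-V(x'))/2}\sum_{l=1}^3w(x')^{(3-l)/2}|\nabla_i^lu(x')|.
\]
The norm of this function of $x$ in $L^2(\mu)$ is at most $C\rme^{|G|^2/4}[u]_i$. Hence $j=T_{\sqrt{2h}}-T_0$ satisfies $\|j\|\leq Ch[u]_i$ and $\|\nabla_ij\|\leq C\sqrt h\,[u]_i$. By~\eqref{eq:one_particle} with $\tau=h$, we get $\langle j,\nabla_if\rangle^2\leq Ch^2[u]_i^2\,\cE_i(f)$. A Cauchy--Schwarz inequality in $i$ and~\eqref{eq:regularity} prove the second claim, which extends to $f\in L^2(\mu)$ by density.

\paragraph{Conclusion.}
Let $f$ be smooth, $u=(1+t\Lambda)^{-1}f$ and $v=(1+t\Lambda_h)^{-1}D_hu$. Since $f=(1+t\Lambda_h)(u-tv)$, a direct computation gives
\[
\langle f,E_hf\rangle=t\langle u,D_hu\rangle-t^2\langle D_hu,v\rangle.
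\]
We have $\langle D_hu,v\rangle\geq t\langle v,\Lambda_hv\rangle\geq0$, so that the second bound of~\eqref{eq:consistency}, applied to~$v$, yields $t\langle D_hu,v\rangle\leq Ch^2[u]^2$. The same holds for $h/2$. With the first bound of~\eqref{eq:consistency}, the operator $E=2E_{h/2}-E_h$ therefore satisfies
\begin{equation}
\label{eq:E}
|\langle f,Ef\rangle|\leq Ch^2\,t[u]^2\leq Ch^2\langle f,Hf\rangle,\qquad H=K^2B+\frac\Lambda t,
\end{equation}
where we used $t\lambda(K+\lambda)^2/(1+t\lambda)^2\leq2K^2\phi(t\lambda)+2\lambda/t$. This extends to $f\in H^1(\mu)$ by density.

By~\eqref{eq:derivatives}, $\Gamma_t^h(f)-\Gamma_t(f)$ differs from $J'(0)$ by at most $C\epsilon^2\Gamma_t(f)$, and $J'(0)$ is linear in~$E_h$. Up to such an error, $2\Gamma_t^{h/2}(f)-\Gamma_t^h(f)-\Gamma_t(f)$ is thus given by~\eqref{eq:Duhamel} at $r=0$, with $E$ in place of~$E_h$. The unitary operators $\rme^{\rmi\omega B}$ commute with~$H$. By the polarized form of~\eqref{eq:E}, this expression is at most
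\[
Ch^2\langle f,Hf\rangle\leq Ch^2\big(K^2\Gamma_t(f)+\|\nabla f\|^2/t\big).
\]
Linear observables are treated with~\eqref{eq:plane_wave} as before. \qed

\subsection{Proof of Lemma~\ref{lem:separation}}

By scaling, $|\cG(x)-|x|^{-1}|\leq C$ and $|\nabla^l\cG(x)|\leq C|x|^{-1-l}$ for $l\leq4$, uniformly in $L\geq1$. Given a configuration~$q$, let
\[
\Phi_i(x)=\sum_{j\neq i}\zeta_j\cG(x-q_j),\qquad U_i(x)=\sum_{j\neq i}v_{ij}(x-q_j)+\zeta_i\Phi_i(x),\qquad Z_i=\frac1{L^3}\int\rme^{-U_i(x)}dx.
\]
Under $\mu$, the conditional density of $q_i$ given the other particles is $\rme^{-U_i}/(L^3Z_i)$, so that $Z_i\rme^{U_i(q_i)}$ has expectation~$1$. By Markov's inequality, outside an event of probability at most $N\rme^{-\ell}$,
\begin{equation}
\label{eq:insertion}
U_i(q_i)\leq\ell-\log Z_i\qquad\text{for all }i.
\end{equation}
It suffices to show that~\eqref{eq:insertion} and $r:=\rmin(q)\leq1/4$ imply $r^{-s}\leq C\ell$.

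\paragraph{The smeared potential.}
Let $\kappa\in(0,1/4)$, to be chosen. The constants $C$ do not depend on~$\kappa$ until it is fixed. With $\varphi(x)=(|x|^{-1}-(\kappa r)^{-1})_+$, set
\[
\Phi(x)=\sum_j\zeta_j\,(\cG-\varphi)(x-q_j),\qquad M=\max|\Phi|.
\]
The function $\Phi$ is continuous. By neutrality, it has average~$0$ and $-\Delta\Phi=4\pi\sum_j\zeta_j\sigma_j$, where $\sigma_j$ is the uniform probability measure on the sphere of center $q_j$ and radius $\kappa r$.

In the ball of center $q_i$ and radius $r/2$, the function $\Phi(x)-\zeta_i\min(|x-q_i|^{-1},(\kappa r)^{-1})$ is harmonic, is bounded by $M+C/(\kappa r)$, and differs from $\Phi_i$ by at most~$C$. The gradient estimate for harmonic functions gives
\begin{equation}
\label{eq:local_potential}
|\Phi(x)-\Phi_i(q_i)|\leq C\kappa M+\frac C{\kappa r}\qquad\text{for }|x-q_i|\leq\kappa r.
\end{equation}

\paragraph{Lower bound on $Z_i$.}
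Let $O$ be the set of points at distance at least $\kappa$ from all the particles. Its complement has volume at most $C\kappa^3L^3$, which is less than $L^3/2$ for $\kappa$ small. Since $\Phi$ has average~$0$, its average over $O$ is bounded by $C\kappa^3M$ in absolute value. On $O$ we have $\Phi_i=\Phi-\zeta_i\cG(\cdot-q_i)$. Since $s'>3$, the average of $\sum_j|v_{ij}(\cdot-q_j)|$ over $O$ is bounded by a constant~$C_\kappa$. Jensen's inequality on $O$ therefore gives $-\log Z_i\leq C_\kappa+C\kappa M$.

The particles being $r$-separated, $\sum_{j\neq i}|q_i-q_j|^{-s'}\leq Cr^{-s'}$. It then follows from~\eqref{eq:insertion} that, for all~$i$,
\begin{equation}
\label{eq:chemical}
C_0^{-1}\sum_{j\neq i}|q_i-q_j|^{-s}+\zeta_i\Phi_i(q_i)\leq\ell+C_\kappa+C\kappa M+Cr^{-s'}.
\end{equation}

\paragraph{Maximum principle.}
If $M>0$, there are charges of both signs. The function $\Phi$ is subharmonic away from the spheres carrying a positive charge, so it attains its maximum on one of them. Likewise, it attains its minimum on a sphere carrying a negative charge. There are thus a particle $i$ and a point $x$ on its sphere such that $\zeta_i\Phi(x)\geq M/C_0$. For this particle, \eqref{eq:local_potential} and~\eqref{eq:chemical} give
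\[
\frac M{C_0}\leq C\kappa M+\ell+C_\kappa r^{-s'}.
\]
We now fix $\kappa$ small enough and obtain $M\leq C(\ell+r^{-s'})$, which also holds if $M=0$. By~\eqref{eq:local_potential}, all the $|\Phi_i(q_i)|$ satisfy a bound of the same form. Applying~\eqref{eq:chemical} to a particle of the closest pair yields $r^{-s}\leq C(\ell+r^{-s'})$. Since $s'<s$ and $\ell\geq1$, this implies $r^{-s}\leq C\ell$. \qed

\subsection{Proof of Lemma~\ref{lem:regularization}}

It is not enough to smooth the pair potential, since many particles may pile up at the same place. We decompose the interaction into scales, and switch off each scale where the density at that scale is too large.

Let $\varrho(x)=\frac L\pi\big(\sum_{l=1}^3\sin^2(\pi x_l/L)\big)^{1/2}$, so that $\varrho^2$ is smooth and $2|x|/\pi\leq\varrho(x)\leq|x|$. Let $\chi$ be smooth, supported in $[1/2,2]$, with $\sum_{R\in2^\Z}\chi(\cdot/R)=1$ on $(0,\infty)$. For dyadic $R\in[r_0/4,2L]$, set
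\[
\phi_{ij}^R=\chi(\varrho/R)\,(v_{ij}+\zeta_i\zeta_j\cG),\qquad\rho_R=(1+\varrho^2/R^2)^{-2},\qquad A_R=R^{-s}+R^{-1}.
\]
Then $\sum_R\phi_{ij}^R=v_{ij}+\zeta_i\zeta_j\cG$ for $|x|\geq r_0$, and for $0\leq l\leq4$,
\begin{equation}
\label{eq:scales}
|\nabla^l\rho_R|\leq CR^{-l}\rho_R,\qquad|\nabla^l\phi_{ij}^R|\leq CA_RR^{-l}\rho_R.
\end{equation}
Write $\rho_{ij}=\rho_R(q_i-q_j)$ and $\nu_i^R=\sum_{j=1}^N\rho_{ij}$. On $\{\rmin\geq r_0\}$, a packing argument gives $\nu_i^R\leq M_R:=C(R/r_0)^3$. Let $\chi_1$ be smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The smooth potential
\[
\widetilde V=\frac12\sum_R\sum_iV_i^R,\qquad V_i^R(q)=\chi_1\left(\frac{\nu_i^R}{M_R}\right)\sum_{j\neq i}\phi_{ij}^R(q_i-q_j),
\]
coincides with $V$ on $\{\rmin\geq r_0\}$.

Fix an arbitrary $q\in\cM$, a direction $y\in\R^{3N}$ and a scale~$R$. Call $i$ \emph{active} if $\nu_i^R\leq2M_R$. If $i$ is not active, $V_i^R$ vanishes near~$q$. If $i$ is active, let $S_l=\sum_j\rho_{ij}|y_i-y_j|^l$, so that $S_0\leq2M_R$. By~\eqref{eq:scales}, the derivative $\partial_y^lV_i^R$ is bounded by a finite sum of terms
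\[
CA_RR^{-l}M_R^{-p}\,S_{l_0}S_{l_1}\cdots S_{l_p},\qquad l_0+\dots+l_p=l.
\]
H\"older's inequality gives $S_{l_0}\cdots S_{l_p}\leq S_lS_0^p$. Hence $|\partial_y^lV_i^R|\leq CA_RR^{-l}S_l$ for $2\leq l\leq4$.

A set of diameter $R$ contains at most $8M_R$ active particles, since $\rho_R\geq1/4$ for $|x|\leq R$. Covering the torus by such sets shows that $\sum_{i\text{ active}}\rho_{ij}\leq CM_R$ for every~$j$. Therefore
\[
\sum_{i\text{ active}}\sum_j\rho_{ij}|y_i-y_j|^l\leq CM_R\sum_j|y_j|^l.
\]
Summing over the scales, we find for $2\leq l\leq4$
\[
|\partial_y^l\widetilde V|\leq Cr_0^{-3}\sum_RA_RR^{3-l}\sum_j|y_j|^l\leq Cr_0^{2-l}\Big(r_0^{-s-2}+r_0^{-3}\log\frac L{r_0}\Big)|y|^l.
\]
This proves the lemma, because $r_0^{-2}\leq K$. \qed

\subsection{Proof of Theorem~\ref{thm:singular}}
\label{sec:proof_singular}

Let $\ell=C_1\log n$, with $C_1\geq1$ to be chosen, and $r_0=c_1\ell^{-1/s}$. Since $\log(L/r_0)\leq C\ell$, Lemma~\ref{lem:regularization} provides a potential $\widetilde V$ with $K=C\ell^{1+3/s}$, and we may assume that $K\geq\ell/r_0^2$. Once $C_1$ is fixed, we choose $c$ so small that $K\ell h\leq1/64$. In particular $h\leq1$, so that $N\leq n$ and $t\leq n$.

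We compare the two processes associated with $V$ to those associated with $\widetilde V$, started from the same point $q_0\sim\mu$ and driven by the same random variables. If the scheme for $V$ uses $b_i=\nabla_iV$, the scheme for $\widetilde V$ uses the truncated drift.

\paragraph{Coupling of the diffusions.}
The diffusions agree until the first time $T$ at which $\rmin\leq r_0$. Let
\[
\eta(q)=\prod_{i<j}\Big(1-\chi_1\big(|q_i-q_j|/r_0\big)\Big).
\]
This function vanishes on $\{\rmin\leq r_0\}$, equals $1$ on $\{\rmin\geq2r_0\}$, and satisfies $|\nabla\eta|+|\cL\eta|\leq(N/r_0)^C$. The diffusion killed at time $T$ is $\mu$-symmetric and sub-Markovian, so its law at any time is dominated by~$\mu$. By Dynkin's formula and Lemma~\ref{lem:separation},
\begin{equation}
\label{eq:exit}
\PP(T\leq t)\leq\EE\big[1-\eta(q_{t\wedge T})\big]\leq\int(1-\eta)\,d\mu+t\int|\cL\eta|\,d\mu\leq(n\ell)^C\rme^{-\ell}.
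\end{equation}
This bound holds for all $\ell\geq1$. Letting $\ell\to\infty$ confirms that no collision occurs, and hence that $\mu$ is invariant for~\eqref{eq:dynamics}.

\paragraph{Coupling of the schemes.}
Call an attempted move of particle $i$ from $q$ \emph{regular} if
\[
\rmin(q)\geq2r_0,\qquad|G|^2\leq4\ell,\qquad|\nabla_iV(q)|\leq4\sqrt{K\ell}.
\]
Then $|z|\leq4\sqrt{\ell h}<r_0$, so that $V=\widetilde V$ near the segment $[q,q']$. Moreover $|\nabla_iV|\leq5\sqrt{K\ell}\leq h^{-1/2}$ at both endpoints, so that the truncation is inactive. The two schemes thus agree as long as all the moves are regular.

Each move of the scheme for $V$ starts from a configuration with law~$\mu$. The first two conditions fail with probability at most $(N+3)\rme^{-\ell}$. Suppose that the first one holds and the third one fails. Then $e_0\cdot\nabla_iV(q)\leq-2\sqrt{K\ell}$ for one of the six signed coordinate vectors~$e_0$ of~$\R^3$. Translating $q_i$ by $\sqrt{\ell/K}\,e_0$, a vector of length at most~$r_0$, decreases $V$ by at least $2\ell-\ell/2$. Since translations preserve the Lebesgue measure, this event has probability at most $6\rme^{-\ell}$. The expected number of moves before time $t$ is at most $2n$, or $4n$ for the timestep $h/2$. The schemes therefore agree up to time $t$, except with probability at most $Cn^2\rme^{-\ell}$.

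\paragraph{Transfer of the estimates.}
Let $f\in L^4(\mu)$ be defined on $\cM$ or on a covering torus. Let $\widetilde\mu=Z^{-1}\rme^{-\widetilde V}dq$, where $Z$ is the normalization constant of~$\mu$. This finite measure need not have mass~$1$, but it coincides with $\mu$ on the support of~$\eta$. Denote by $\widetilde\Gamma_t$ and $\widetilde\Gamma_t^h$ the mean-square increments for $\widetilde V$, integrated with respect to~$\widetilde\mu$. Theorems~\ref{thm:first} and~\ref{thm:second} apply to them, since their conclusions are homogeneous in the measure.

By the invariance of $\widetilde\mu$, the function $f_0=\eta f$ satisfies
\[
\widetilde\Gamma_t(f_0)=2\|f_0\|^2-2\,\EE\big[f_0(q_0)f_0(\widetilde q_t)\big],
\]
where $\widetilde q_t$ is the diffusion for $\widetilde V$ started from $q_0\sim\mu$. The same formula holds for $\Gamma_t(f_0)$ with $q_t$ in place of~$\widetilde q_t$. The invariance of $\widetilde\mu$ also gives
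\[
\EE\big[|f_0(\widetilde q_t)|^4\,\mathbf 1_{\eta(q_0)>0}\big]\leq\int|f_0|^4\,d\widetilde\mu\leq\|f\|_*^4.
\]
By H\"older's inequality,
\[
\big|\widetilde\Gamma_t(f_0)-\Gamma_t(f_0)\big|\leq4\|f\|_*^2\,\PP(T\leq t)^{1/2},\qquad
\big|\Gamma_t(f_0)-\Gamma_t(f)\big|\leq C\|f\|_*^2\,\mu(\eta<1)^{1/4}.
\]
The same argument applies to the schemes. In view of~\eqref{eq:exit},
\[
\big|\widetilde\Gamma_t(f_0)-\Gamma_t(f)\big|+\big|\widetilde\Gamma^h_t(f_0)-\Gamma^h_t(f)\big|+\big|\widetilde\Gamma^{h/2}_t(f_0)-\Gamma^{h/2}_t(f)\big|\leq(n\ell)^C\rme^{-\ell/4}\|f\|_*^2.
\]
For the second order estimate, we also note that $h^2/t\leq1$ and
\[
\int|\nabla f_0|^2d\widetilde\mu\leq2\|\nabla f\|^2+(n\ell)^C\rme^{-\ell/2}\|f\|_*^2.
\]
We apply Theorems~\ref{thm:first} and~\ref{thm:second} to $\widetilde V$ and~$f_0$, and choose $C_1$ so large that the sum of the remainders is at most $\|f\|_*^2/n$. This proves the theorem for periodic observables, on $\cM$ and on its covering tori.

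\paragraph{Linear observables.}
Lemma~\ref{lem:separation} implies that $\int|\nabla V|^4d\mu\leq N^C$. By stationarity and Minkowski's inequality, the fourth moments of the displacements over $[0,t]$, for the diffusion and for the schemes, are thus bounded by $n^{C_2}$ for some constant~$C_2$. Let $\omega=n^{-C_3}$ with $C_3\geq1$, and let $e$ be such that $1\leq|e|\leq2$ and $\omega Le/(2\pi)$ has rational coordinates. The function $f_\omega$ in~\eqref{eq:plane_wave} is then defined on a covering torus, and $|f_\omega|=n^{C_3}$.

We apply the result already proved to the real and imaginary parts of $f_\omega$, with $n^{4C_3}$ in place of~$n$. This only changes $c$ and~$C$. By~\eqref{eq:plane_wave}, we obtain the two estimates for $e\cdot Q$, with an additive error at most $Cn^{C_2-2C_3}$, where this last constant does not depend on~$C_3$. This is less than $|e|^2/n$ for $C_3$ large. The result for all $e$ follows by continuity and homogeneity. \qed

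\end{document}
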